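# Spectral Coarse-Graining of Arbitrary Graphs with Optimal Diffusion Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected undirected graph can be contracted to at most $2k$ effective vertices, joined by nonnegative weights, so that its heat kernel is reproduced within $\varepsilon$ in operator norm at all times beyond $O(\ln k/(\varepsilon^2\lambda_{k+1}))$. Here $k\ge2$ is arbitrary and $\lambda_{k+1}$ is the first discarded Laplacian eigenvalue. No spectral gap is needed, the size of the graph does not enter, and $2k$ can be lowered to $(1+\delta)k$ for any fixed $\delta>0$. The effective vertices come from a single partition on which all slow modes are nearly constant. A lattice with traps shows that the onset time is optimal up to a constant factor, jointly in $k$ and $\varepsilon$, even if the number of effective vertices may be any fixed power of $k$.

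*Introduction.*— At late times, diffusion on a large graph is governed by a few slow modes. Renormalization in the spirit of Kadanoff and Wilson [1,2] seeks a smaller graph that carries these modes and whose vertices are blocks of the original ones. This raises two questions: how many blocks are needed, and from what time on can the smaller graph be trusted?

Schmidt, Caccioli, and Aste [3] keep the $k$ modes below a spectral gap, contract edges according to the signs of the truncated Laplacian, and rescale the weights. Their error estimate decays as $e^{-t\lambda_{k+1}}$, but it concerns the truncated mode expansion on the original vertices. The contracted graph is tested only numerically. We give a contraction and rescaling for which the error of the contracted graph itself is bounded, for every graph and every $k$, and we prove a matching lower bound.

Other schemes merge vertices with similar slow eigenvector components [4] or with strong mutual diffusion, as in the Laplacian renormalization group [5]. Its equilibrium-preserving version [6] rests on the requirement that the blocks nearly span the slow modes. Rigorous results are available when the weights inside given clusters diverge [7], or in terms of the quality of a given partition, both for graph coarsening [8] and for Markov state models [9,10]. They do not show that a good small partition exists.

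The closest dynamical result is due to Fornace and Lindsey [11], who compress a reversible Markov chain onto $N$ selected states without assuming a gap. When the reduced model is itself a Markov chain, their a priori bound on the trace-norm error is $(3\sqrt3/2\pi+2N/\pi)\,\varepsilon_*/t$. The Nyström error $\varepsilon_*$ is at least $\sum_{\alpha>N}1/\lambda_\alpha$, so every discarded mode contributes. Our operator-norm bound involves only $1/\lambda_{k+1}$, and it covers graphs on which their compression fails for every choice of the $N$ states.

The closest static result is due to Kwok *et al.* [12]. A scalar function of Dirichlet energy $\mathcal E$ lies within squared distance $O(\mathcal E/\lambda_k)$ of a function with $O(k)$ steps. Those steps depend on the function, whereas renormalization needs one partition for all functions. Higher-order Cheeger inequalities [13,14] produce sparse cuts but do not control relaxation inside the parts. Decompositions into expanders do [15], but through Cheeger's inequality they give times of order $k^4/\lambda_{k+1}^2$ for the normalized Laplacian. We obtain $\ln k/\lambda_{k+1}$.

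*Renormalization.*— Let $G$ be a connected graph with $n$ vertices, symmetric weights $A_{ij}\ge0$, and vertex masses $m_i>0$. The density $f_i=p_i/m_i$ of a diffusing probability $p$ obeys

$$\partial_t f=-Lf,\qquad L=M^{-1}(D-A),\tag{1}$$

where $M$ and $D$ are the diagonal matrices of masses and strengths. Unit masses give the setting of [3]. Norms and adjoints refer to $\langle f,g\rangle=\sum_i m_if_ig_i$. The Laplacian has orthonormal modes $u_\alpha$ with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$, and the energy is $\mathcal E(f)=\langle f,Lf\rangle=\sum_{i<j}A_{ij}|f_i-f_j|^2$. For vector-valued functions, squared norms and energies are summed over components. We write $X\preceq Y$ if $Y-X$ is positive semidefinite.

A partition into $N$ blocks defines $N$ effective vertices, each carrying the total mass of its block. Let $J$ copy the value at an effective vertex to its block. Then $J^*$ takes block averages, $J^*J=I$, and $\Pi=JJ^*$ projects onto functions that are constant on blocks. A graph $G_R$ on the effective vertices, with Laplacian $L_R$, has error

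$$\Delta(t)=\big\|e^{-tL}-Je^{-tL_R}J^*\big\|.\tag{2}$$

This operator norm covers all initial conditions.

Fix $2\le k<n$ and $0<\delta\le1$. We first show that *there is a partition into $N\le(1+\delta)k$ blocks such that every $f$ satisfies*

$$\|f-\Pi f\|^2\le\theta\,\mathcal E(f),\qquad \theta=\frac{C\ln(2k/\delta)}{\delta^{7}\lambda_{k+1}},\tag{3}$$

*where $C$ is a universal constant.* In multigrid theory, an inequality of this form is called a weak approximation property [16]. On no graph can $N<n$ blocks achieve $\theta<1/\lambda_{N+1}$, because some nonzero combination of the first $N+1$ modes has $\Pi f=0$. The proof of Eq. (3) has two steps and uses the parameters

$$\gamma=\frac{\delta}{15},\quad N_0=\frac{k}{(1-\gamma)^4},\quad \ell=\frac{\ln(2k/\gamma)}{2\gamma^2},\quad \theta_0=\frac{180(1+\ell)}{\gamma\lambda_{k+1}}.\tag{4}$$

The first step extends the step approximation of [12] to any dimension. *For every map $F$ from the vertices to a Euclidean space, there is a map $o$ taking at most $N_0$ values such that*

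$$\|F-o\|^2\le\theta_0\,\mathcal E(F).\tag{5}$$

We may assume that $F$ takes more than $N_0$ values. Put $d_{ij}=|F_i-F_j|$. Adapting the radii and greedy selection of Mettu and Plaxton [17], for $h>0$ we define $\rho_i>0$ and $T$ by

$$\sum_j m_j(\rho_i-d_{ij})_+^2=h,\qquad T=\sum_i m_i\rho_i^2,\tag{6}$$

where $x_+=\max(x,0)$. The triangle inequality gives $|\rho_i-\rho_j|\le d_{ij}$. The ratio $T/h$ is continuous in $h$, equals the number of values of $F$ for small $h$, and tends to $1$ as $h\to\infty$. We can therefore fix $h$ so that $T=N_0h$.

Scan the vertices in order of increasing radius, and select $i$ if $d_{ic}\ge2\rho_i$ for every previously selected $c$. The balls $\{j:d_{cj}<\rho_c\}$ around selected vertices are disjoint. Each contributes at least $h$ to $T$, since $\rho_j\ge\rho_c-d_{cj}$. Hence at most $N_0$ vertices are selected. Every $F_i$ lies within $2\rho_i$ of a selected value, which we call $o_i$. Thus $\|F-o\|^2\le4T$.

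To bound $T$, we build a function of low energy that does not fit into $k$ modes. The window $w_i(r)=(r-|\rho_i-2r|)_+$ is at most $r$ and vanishes outside $(\rho_i/3,\rho_i)$, an interval of measure $\ln3$ for $dr/r$. Define

$$K_{ij}=\int_0^\infty w_i(r)\,w_j(r)\,e^{-\ell d_{ij}^2/r^2}\,\frac{dr}{r}.\tag{7}$$

Gaussian kernels are positive semidefinite, so $K_{ij}=\Psi_i\cdot\Psi_j$ for some vectors $\Psi_i$. Integration gives $K_{ii}=c_0\rho_i^2$ with $c_0=\ln3-1$. Using $|w_i-w_j|\le d_{ij}$ and $1-e^{-x}\le x$, we find

$$|\Psi_i-\Psi_j|^2=\int\Big[(w_i-w_j)^2+2w_iw_j\big(1-e^{-\ell d_{ij}^2/r^2}\big)\Big]\frac{dr}{r}\le2\ln3\,(1+\ell)\,d_{ij}^2.\tag{8}$$

The Cauchy–Schwarz inequality gives

$$0\le K_{ij}\le c_0\rho_i\rho_j\exp\!\big[-\ell d_{ij}^2/\min(\rho_i,\rho_j)^2\big].$$

Call $i$ and $j$ near if $d_{ij}\le\gamma\min(\rho_i,\rho_j)$. By Eq. (6), the vertices near $i$ have total mass at most $h/[(1-\gamma)\rho_i]^2$. For near pairs we use $\rho_i^2\rho_j^2\le(\rho_i^4+\rho_j^4)/2$, and for the others $e^{-2\ell\gamma^2}=\gamma/(2k)$. This gives

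$$\sum_{i,j}m_im_jK_{ij}^2\le\frac{c_0^2T^2}{k}\Big[(1-\gamma)^2+\frac\gamma2\Big]\le\frac{c_0^2T^2}{k}\Big(1-\frac\gamma2\Big)^2.\tag{9}$$

The weight of $\Psi$ in mode $\alpha$ is $g_\alpha=\sum_{i,j}m_im_jK_{ij}u_{\alpha i}u_{\alpha j}\ge0$, and these weights sum to $\|\Psi\|^2=c_0T$. By Bessel's inequality, $\sum_\alpha g_\alpha^2$ is at most the left side of Eq. (9). Hence $\sum_{\alpha\le k}g_\alpha\le(1-\gamma/2)c_0T$. With Eq. (8),

$$\tfrac12\gamma c_0T\lambda_{k+1}\le\sum_\alpha\lambda_\alpha g_\alpha=\mathcal E(\Psi)\le2\ln3\,(1+\ell)\,\mathcal E(F).$$

Since $16\ln3/c_0<180$, Eq. (5) follows.

Applied to the slow modes, Eq. (5) controls only the sum of their errors, and using it directly would lose a factor $k$ in Eq. (3). The second step removes this loss. It combines the barrier potential of [18] with local search as used for facility location and $k$-means [19,20]. Set $\kappa=\gamma^2/36$ and $\eta=\gamma^2\kappa/202$, and embed the vertices by

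$$F_i=\sqrt{\eta/\theta_0}\;\big(u_{\alpha i}/\sqrt{\lambda_\alpha}\big)_{\alpha=2}^{k}.\tag{10}$$

Then $\mathcal E(\xi\cdot F)=(\eta/\theta_0)|\xi|^2$ for all $\xi\in\mathbb R^{k-1}$.

A configuration consists of $N$ centers in $\mathbb R^{k-1}$ and an assignment of each vertex $i$ to one of them, denoted $c_i$. Its scatter matrix and potential are

$$B=\sum_i m_i(F_i-c_i)(F_i-c_i)^\top,\qquad \Phi=\operatorname{tr}W+2\kappa N,\qquad W=(I-B)^{-1}.\tag{11}$$

We admit only configurations with $B\prec I$, so that $W\succeq I$. Start with $c_i=F_i$, for which $\Phi=k-1+2\kappa n$. As long as some admissible configuration lowers $\Phi$ by at least $\kappa$, pass to it. Since $\Phi\ge k-1$, this stops after at most $2n$ updates. We claim that the final configuration has $N\le(1+\delta)k$.

We need an exchange estimate of the kind used in [21]. Suppose that some vertices are reassigned, so that their contribution to $B$ changes from $Y$ to $Z$. Put $y=\operatorname{tr}W^2Y$ and $z=\operatorname{tr}W^2Z$. If $z<1/2$, the new configuration is admissible and its matrix $W'$ satisfies

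$$\operatorname{tr}W'-\operatorname{tr}W\le\frac{z}{1-2z}-\frac{y}{1+2y}.\tag{12}$$

Indeed, $W\preceq W^2$ implies $\|W^{1/2}ZW^{1/2}\|\le z$ and $\|W^{1/2}YW^{1/2}\|\le y$. Therefore

$$0\prec(W^{-1}-2Z)^{-1}\preceq W+\frac{2WZW}{1-2z},\qquad (W^{-1}+2Y)^{-1}\preceq W-\frac{2WYW}{1+2y}.$$

The new matrix $I-B$ is the mean of $W^{-1}-2Z$ and $W^{-1}+2Y$, so convexity of the trace of the inverse gives Eq. (12).

In the final configuration, apply Eq. (5) to the map $WF$ and write the resulting approximation as $Wo$. Put

$$x_i=m_i|W(F_i-o_i)|^2,\qquad y_i=m_i|W(F_i-c_i)|^2.$$

Let $x(S)$ and $y(S)$ be their sums over a set $S$, and $\bar x$ and $\bar y$ their totals. We have $\bar y=\operatorname{tr}W^2B\ge\operatorname{tr}WB$ and $W^2=I+WB+W^2B$. Hence

$$\bar x\le\theta_0\,\mathcal E(WF)=\eta\operatorname{tr}W^2\le\eta(k+2\bar y).\tag{13}$$

Consider adding a center. Make each vertex with $x_i>1/20$ a piece of its own, with proposed center $F_i$. Within each level set of $o$, pack the remaining vertices into pieces, closing a piece $S$ as soon as $x(S)>1/20$. These pieces have $x(S)\le1/10$, and their proposed center is the value of $o$. In total there are at most $N_0+20\bar x$ pieces.

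Moving one piece $S$ to its proposed center has $z\le\min(x(S),1/10)$ and raises $N$ by one. This cannot lower $\Phi$ by $\kappa$, so Eq. (12) gives

$$\frac{y(S)}{1+2y(S)}\le3\kappa+\frac54z\le\frac14.$$

It follows that $y(S)\le1/2$, and then that $y(S)\le6\kappa+\frac52x(S)$. Summing over the pieces gives the first inequality below. Inserting it in Eq. (13), with $N_0\le2k$, gives the second:

$$\bar y\le6\kappa N_0+3\bar x,\qquad \bar x\le2\eta k.\tag{14}$$

Now consider removing a center. For each value of $o$, mark a center nearest to it in the norm $|W\cdot|$. At most $N_0$ centers are marked. Let $S$ be the set of vertices assigned to an unmarked center, and move each $i\in S$ to the center marked for $o_i$. That center is no farther from $o_i$ than $c_i$ is, so the triangle inequality gives $\sqrt z\le\sqrt{y(S)}+2\sqrt{x(S)}$.

Suppose that $y=y(S)\le\kappa/\gamma$ and $x(S)\le\gamma\kappa/100$. Then $z-y\le\kappa/2$ and $z\le2\kappa/\gamma<1/4$. By Eq. (12), $\operatorname{tr}W$ rises by at most

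$$z-y+4z^2+2y^2\le\kappa/2+18\kappa^2/\gamma^2=\kappa.$$

Deleting the emptied center would then lower $\Phi$ by at least $\kappa$, which is impossible. Every unmarked center therefore has $y(S)>\kappa/\gamma$ or $x(S)>\gamma\kappa/100$. Counting centers with Eq. (14),

$$N\le N_0+\frac{\gamma\bar y}{\kappa}+\frac{100\bar x}{\gamma\kappa}\le(1+6\gamma)N_0+\gamma k\le\frac{1+7\gamma}{1-4\gamma}\,k\le(1+\delta)k.\tag{15}$$

The blocks are the nonempty sets of vertices that share a center. Block averages minimize the squared error, so $B\prec I$ gives

$$\|(I-\Pi)\,\xi\cdot F\|^2\le\xi^\top B\xi\le|\xi|^2=(\theta_0/\eta)\,\mathcal E(\xi\cdot F).$$

Any $f$ is the sum of a constant, a slow part $\xi\cdot F$, and a fast part $f_>$ with $\|f_>\|^2\le\mathcal E(f_>)/\lambda_{k+1}$. The energies of these parts add. The triangle and Cauchy–Schwarz inequalities now give $\|f-\Pi f\|^2\le(\theta_0/\eta+1/\lambda_{k+1})\,\mathcal E(f)$. Substituting the parameters proves Eq. (3).

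It remains to choose the effective weights. Summing the weights between blocks is not enough: on a long ring cut into arcs of $b$ sites, it overestimates the slow rates by a factor $b$. As in Markov state models [9], we instead let the walker move for a lag time before recording its block. We draw the lag from an exponential distribution of mean $s$ and rescale by $1/s$. For distinct blocks $S$ and $S'$ with indicator functions $1_S$ and $1_{S'}$, this gives

$$(A_R)_{SS'}=\frac1s\big\langle1_S,(I+sL)^{-1}1_{S'}\big\rangle,\qquad L_R=\frac1s\Big[I-J^*(I+sL)^{-1}J\Big].\tag{16}$$

The operator $(I+sL)^{-1}=\int_0^\infty e^{-r}e^{-rsL}dr$ is self-adjoint, has nonnegative entries, and fixes constants. Thus $G_R$ is an undirected graph with nonnegative weights, and $L_R$ is its Laplacian in the sense of Eq. (1).

For any partition satisfying the inequality in Eq. (3), and all $s,t>0$, the error obeys

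$$\Delta(t)\le\frac94\left[\sqrt{\frac\theta t}+\max\Big(\frac st,\frac\theta s\Big)\right].\tag{17}$$

To prove this, we compare the resolvents $Q=(I+tL)^{-1}$ and $Q_R=J(I+tL_R)^{-1}J^*$. The Woodbury identity gives

$$Q_R=\Pi\,\frac{sI+tH^{-1}}{t+s}\,\Pi,\qquad H=I+(t+s)L+\frac ts(I-\Pi).\tag{18}$$

Equation (3) says that $I-\Pi\preceq\theta L$. Hence $I+tL\preceq H\preceq I+(1+\beta)tL$ with $\beta=s/t+\theta/s$. Inverting, and using $(1+x)^{-1}-[1+(1+\beta)x]^{-1}\le\beta/4$ for $x\ge0$, we get $0\preceq Q-H^{-1}\preceq(\beta/4)I$. Now

$$Q_R-\Pi Q\Pi=\Pi\Big[\frac{s}{t+s}(I-H^{-1})-(Q-H^{-1})\Big]\Pi$$

is a difference of positive semidefinite operators. Its norm is therefore at most $\max(s/t,\beta/4)\le\max(s/t,\theta/s)$. Equation (3) also gives $\|(I-\Pi)Qf\|^2\le\theta\,\mathcal E(Qf)\le\theta\|f\|^2/(4t)$, so $\|Q-\Pi Q\Pi\|\le\sqrt{\theta/t}$. The bracket in Eq. (17) thus bounds $\|Q-Q_R\|$.

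We pass to heat kernels with the contour argument of [11]. Let $g(\zeta)=e^{1-1/\zeta}$ and $g(0)=0$, so that $g(Q)=e^{-tL}$ and $g(Q_R)=Je^{-tL_R}J^*$. For positive definite $X$ and $Y$,

$$g(X)-g(Y)=\frac1{2\pi\mathrm i}\int g(\zeta)\,(\zeta-X)^{-1}(X-Y)(\zeta-Y)^{-1}d\zeta,$$

where the contour is the boundary of the sector $|\arg\zeta|<\varphi<\pi/2$. At $|\zeta|=r$ each resolvent has norm at most $1/(r\sin\varphi)$. Choosing $\cos\varphi=1/\sqrt3$ gives

$$\|g(X)-g(Y)\|\le\frac e\pi\|X-Y\|\int_0^\infty\frac{e^{-\cos\varphi/r}}{r^2\sin^2\varphi}\,dr=\frac{3\sqrt3\,e}{2\pi}\|X-Y\|.\tag{19}$$

This extends to semidefinite operators by continuity. The constant is below $9/4$, which proves Eq. (17).

The slow eigenvalues are controlled as well (compare [10]). Whenever $\theta\lambda_\alpha<1$, the $\alpha$th eigenvalue of $L_R$ satisfies

$$\frac{\lambda_\alpha}{1+s\lambda_\alpha}\le\lambda_\alpha^R\le\frac{1+\theta/s}{1-\theta\lambda_\alpha}\,\lambda_\alpha.\tag{20}$$

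The lower bound is Cauchy interlacing for $L_R=J^*L(I+sL)^{-1}J$. For the upper bound, minimizing mode by mode shows that $\langle v,L_Rv\rangle=\min_f[\mathcal E(f)+\|f-Jv\|^2/s]$. Take $v=J^*f$ with $f$ a unit vector in the span of the first $\alpha$ modes. Then $\langle v,L_Rv\rangle\le(1+\theta/s)\lambda_\alpha$ and $\|v\|^2\ge1-\theta\lambda_\alpha>0$. These $v$ span a space of dimension $\alpha$, so the min-max principle applies.

Setting $s=5\theta/\varepsilon$ in Eqs. (17) and (20) gives our main result. *For every connected graph, every $2\le k<n$, and all $\delta,\varepsilon\in(0,1]$, the graph $G_R$ has at most $(1+\delta)k$ vertices and satisfies*

$$\Delta(t)\le\varepsilon\quad\text{for all}\quad t\ge t_0=\frac{25\,\theta}{\varepsilon^2}=\frac{25\,C\ln(2k/\delta)}{\delta^7\varepsilon^2\lambda_{k+1}}.\tag{21}$$

*Moreover, $|\lambda_\alpha/\lambda_\alpha^R-1|\le\varepsilon/5$ whenever $0<\lambda_\alpha\le1/t_0$.* The blocks do not depend on $\varepsilon$. Taking $\delta=1$ gives the statement in the abstract.

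Two examples with unit masses show how this differs from earlier schemes. Graph (a) is a star with $k$ leaves and unit weights. Its eigenvalues are $0$, then $1$ with multiplicity $k-1$, and finally $k+1$, so its spectral gap is arbitrarily large. The modes of eigenvalue $1$ vanish at the hub. Truncating at the gap as in [3] therefore assigns weight zero to every edge, and the resulting graph supports no diffusion.

The star also shows why we allow more than $k$ blocks. With at most $k$ blocks, some leaf $i$ shares its block with another vertex. For any other leaf $j$, the mode $f=1_{\{i\}}-1_{\{j\}}$ then has $\|f-\Pi f\|^2\ge1/2=\mathcal E(f)/4$. Hence $\theta\lambda_{k+1}\ge(k+1)/4$. Taking $\delta=1/(k+1)$ shows that a power of $1/\delta$ in Eq. (3) is unavoidable.

Graph (b) has weight $\sigma/n$ between all pairs of vertices, with $\sigma\ll1$, and an additional $2/n$ between pairs inside each of two equal halves. Here $\lambda_2=\sigma$ and $\lambda_3=1+\sigma$, so Eq. (21) with $k=2$ and $\delta=1$ gives $t_0=O(\varepsilon^{-2})$ for all $n$ and $\sigma$. The compression of [11] lifts the reduced solution using the probabilities of first hitting each selected vertex. On this graph the walker jumps to a uniformly random vertex at rate $\sigma$. From an unselected vertex, it meets one of $N$ selected vertices before that jump with probability at most $2N/(n\sigma)$. For the initial mode with values $\pm1$ on the two halves, the lifted solution is thus constant up to $O(N/(n\sigma))$ on the unselected vertices. As $n\to\infty$ at fixed $N$, the error is at least $e^{-\sigma t}-o(1)$, which stays of order one until $t\sim1/\sigma$.

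*Lattice Renormalization.*— A periodic lattice with traps shows that Eq. (21) has the optimal dependence on $k$ and $\varepsilon$. *For every integer $q\ge1$ there is $c_q>0$ with the following property. For all $k\ge8$ and $0<\varepsilon\le c_q$, there are a graph and a time*

$$t\ge\frac{c_q\ln k}{\varepsilon^2\lambda_{k+1}}\tag{22}$$

*such that $\Delta(t)>\varepsilon$ for every partition into at most $k^q$ blocks and every choice of $L_R$.*

Let $d=\lfloor\log_8k\rfloor$, so that $8^d\le k<64^d$. Put $b=10\cdot64^q$, $c_q=1/(17b^4)$, and $\mu=(8b\varepsilon)^{-2}\ge1$. Take the lattice $\mathbb Z_b^d$ with unit masses and unit nearest-neighbor weights. Add a trap of mass $\mu(b/3)^d$ for each $y\in\mathbb Z_3^d$, and join it to each site $x$ with weight

$$A_{xy}=\prod_{\nu=1}^d\frac{1+\cos(2\pi x_\nu/b-2\pi y_\nu/3)}{3}.\tag{23}$$

These weights sum to $1$ at each site and to $(b/3)^d$ at each trap.

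The lattice alone has eigenvalues $\omega(j)=\sum_\nu4\sin^2(\pi j_\nu/b)\ge16|j|^2/b^2$, where $-b/2<j_\nu\le b/2$. Consequently

$$\#\{j:\omega(j)\le16d/b^2\}\le\#\{j\in\mathbb Z^d:|j|^2\le d\}\le\Big(e\sum_{l\in\mathbb Z}e^{-l^2}\Big)^d<5^d.\tag{24}$$

The functions that vanish on the traps and are orthogonal to these lattice modes form a space of codimension at most $3^d+5^d\le k$. The min-max principle gives $\lambda_{k+1}\ge16d/b^2$.

Next we find slow modes that vary within the blocks of any small partition. Let $f_\nu$ equal $a\,e^{2\pi\mathrm ix_\nu/b}$ on the sites and $e^{2\pi\mathrm iy_\nu/3}$ on the traps. Averaging either exponential with the weights (23) gives one half of the other. With $\omega_1=4\sin^2(\pi/b)\le1$, the equation $Lf_\nu=\lambda f_\nu$ therefore reduces to

$$a(1+\omega_1-\lambda)=\tfrac12,\qquad \mu\lambda=1-\tfrac a2.\tag{25}$$

Eliminating $a$ gives $(1+\omega_1-\lambda)(1-\mu\lambda)=1/4$. This has a root with $0<\lambda<1/\mu$, for which $a\ge1/4$. The map $F=(f_1,\dots,f_d)$ then has $\|F\|^2=d\,b^d(a^2+\mu)\le17\mu a^2d\,b^d$.

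On the sites, $|F_x-F_{x'}|^2=a^2\omega(x-x')$. By Eq. (24), a ball of radius $2a\sqrt d/b$ contains the images of at most $5^d$ sites. Since $b^d\ge2\cdot5^dk^q$, at least half of the sites lie farther than this radius from every block average of $F$. Hence

$$\|F-\Pi F\|^2\ge\frac{2a^2d\,b^d}{b^2}\ge\frac{2}{17\mu b^2}\|F\|^2.\tag{26}$$

The real or imaginary part $f$ of some $f_\nu$ has at least this relative error. The output of any contracted model is constant on blocks, so at $t=\mu$,

$$\Delta(\mu)\ge e^{-\mu\lambda}\frac{\|f-\Pi f\|}{\|f\|}\ge\frac{\sqrt{2/17}}{e\,b\sqrt\mu}>\frac1{8b\sqrt\mu}=\varepsilon.\tag{27}$$

Finally, $\mu\lambda_{k+1}\ge d/(4b^4\varepsilon^2)\ge c_q\ln k/\varepsilon^2$, which proves Eq. (22).

Unit masses suffice for this lower bound, with a smaller $c_q$. Round the trap mass down to an integer, and replace each trap by that many unit-mass copies that share its edges equally and are joined by very heavy edges. The modes that are constant on the copies are unchanged, the new modes are arbitrarily fast, and Eq. (26) uses only the sites. In particular, the exponential decay of the truncation error in [3] does not carry over to contracted graphs in general.

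*Conclusions.*— Every graph can be contracted to slightly more than $k$ vertices while preserving diffusion from a time of order $\ln k/(\varepsilon^2\lambda_{k+1})$, and no contraction scheme guarantees a time of smaller order. The number of slow modes thus sets the size of the renormalized graph, with or without a spectral gap. Equation (3) also shows that blocks which nearly span the slowest modes, as required in [6], always exist. The construction is explicit, because only the additions and removals used in the proof need to be tried.

The constant $C$ from our proof is very large, of order $10^{14}$, and we have not optimized it or the exponent of $\delta$. The blocks need not be connected, and the weights are tuned to the target accuracy. For a particular graph, however, Eqs. (17) and (20) have small explicit constants and apply to any partition, with $\theta$ computed as the largest eigenvalue of $(I-\Pi)L^{+}(I-\Pi)$, where $L^+$ is the pseudoinverse. Blocks found by the methods of [3–6] can therefore be given the weights of Eq. (16) together with a certified error.
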